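\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\Ldi}{L_d^\infty}
\newcommand{\VaR}{\mathrm{V@R}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\ZD}{\mathrm{ZD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\essinf}{essinf}

\begin{document}

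\title{Multivariate Value-at-Risk and its coherent envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The expected shortfall is the least conservative law invariant convex
  risk measure that dominates the Value-at-Risk. We solve the
  corresponding problem for multivariate portfolios and an arbitrary
  solvency cone. It is shown that all unimprovable solutions are
  coherent, and that they are in one-to-one correspondence with certain
  rules for weighting the ways in which insolvency can occur. In every
  dimension above one they form an infinite-dimensional family.
  Equivalently, we classify the tightest law invariant convex
  approximations of joint and conic chance constraints.

  For polyhedral cones, we determine the solutions that arise from
  depth-trimmed regions, show that the zonoid trimming yields the unique
  minimax solution, and characterise the expected shortfall of a
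  liquidation value by two axioms. We also describe all vector-valued
  risk measures, convex or not, for every cone. They can dominate the
  Value-at-Risk only if the cone generates a lattice order.
\end{abstract}

\noindent AMS Classification 91G70, 90C15, 52A20, 62H05

\section{Introduction}
\label{sec:intro}

The Value-at-Risk controls the probability of insolvency, but it is not
coherent in the sense of \cite{adeh}. For univariate risks this defect has
a canonical remedy. Delbaen \cite{delbaen} and Kusuoka \cite{kusuoka}
proved that the expected shortfall is the smallest law invariant coherent
risk measure that dominates the Value-at-Risk. The same holds among convex
risk measures, see \cite[Ch.~4]{fs}.

A multivariate portfolio $X$ is solvent if it belongs to a convex cone
$K\subset\R^d$, which describes the possible exchanges between the assets
\cite{kabanov}. Its risk is the set of deterministic portfolios that make
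it acceptable \cite{jmt}. The Value-at-Risk then accepts $X$ if
\begin{equation}
  \label{eq:chance}
  \P\{X\notin K\}\leq\alpha\,,
\end{equation}
see \cite{ep,hh}. It is much less clear what the expected shortfall should
be. Cascos and Molchanov \cite{cm} derived it from the zonoid trimmed
regions of multivariate statistics, and other definitions were given in
\cite{cdb,hry,mc}. General representations of law invariant multivariate
risk measures are available \cite{es,ruesch}. To our knowledge, however,
it has not been determined which risk measures inherit the extremal
property of the univariate expected shortfall.

The same question arises in stochastic programming, where
(\ref{eq:chance}) is called a joint or conic chance constraint and is
commonly replaced by a stronger convex constraint. For a single
inequality, the expected shortfall is the best replacement \cite{ns}. For
several inequalities, one either divides $\alpha$ between them using the
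Bonferroni inequality, or applies the expected shortfall to their weighted
minimum \cite{csst}. The second method, with optimal weights, is exact for
distributionally robust constraints given by two moments \cite{zkr}.
For Wasserstein balls, the maximal convex subsets of a particular
reformulation are studied in \cite{ckw}, where the two methods are also
shown to be incomparable. These results do not compare the methods with
all law invariant convex approximations.

We call a law invariant convex risk measure an \emph{envelope} of the
Value-at-Risk if it guarantees (\ref{eq:chance}) and cannot be made less
conservative. The main result of this paper describes all envelopes, for
every cone $K$. Insolvency can occur through different faces of $K$. A
\emph{scenario} distributes the probability $\alpha$ between these faces.
A \emph{rule} attaches weights to the faces in each scenario, and so
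determines how a surplus on one face may offset a deficit on another. We
prove that envelopes correspond bijectively to the rules that satisfy an
explicit tightness condition, which does not involve random vectors. All
envelopes are coherent. Both methods mentioned above yield envelopes, and
so does every continuous choice of positive weights as a function of the
scenario.

Thus, for $d\geq2$ there is no smallest coherent majorant of the
Value-at-Risk. The classification nevertheless makes it possible to
recover uniqueness. If $K$ has $m$ facets, then the risk measure generated
in \cite{cm} by the zonoid region of level $\alpha/m$ is the only envelope
that accepts everything accepted by any envelope of level $\alpha/m$. No
envelope has this property for a higher level, and for non-polyhedral
cones no envelope has it for any level. At the other extreme, the expected
shortfalls of weighted minima are characterised by two simple axioms.
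Taken together, they accept, up to an arbitrarily small slack, everything
that any envelope accepts.

It was observed in \cite{cm} that coherent vector-valued risk measures for
a Riesz cone split into risk measures of the marginals. For the positive
orthant, this was developed in \cite{mm} and extended to convex risk
measures in \cite{af}, where other cones are left aside, see
\cite[Rem.~3.7]{af}. We settle the case of an arbitrary cone without
assuming convexity. With three or more currencies and uniform transaction
costs, only expectations remain.

\medskip

The paper is organised as follows. Section~\ref{sec:var} introduces
envelopes. Section~\ref{sec:joint} defines the functionals from which they
are built and determines the implications between the corresponding
constraints. The classification is proved in Section~\ref{sec:class}.
Section~\ref{sec:depth} concerns depth-trimmed regions, and
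Section~\ref{sec:liq} concerns liquidation values and chance constraints.
Finally, Section~\ref{sec:vector} deals with vector-valued risk measures.

\section{Value-at-Risk and its envelopes}
\label{sec:var}

Let $\Ldi$ be the space of essentially bounded random vectors in $\R^d$ on
a non-atomic probability space, and let $\|X\|$ be the essential supremum
of $|X|$. Every event of positive probability carries random vectors with
any prescribed conditional distribution. Fix $\alpha\in(0,1)$.

Throughout, $K\subset\R^d$ is a closed convex cone that has non-empty
interior and contains no line. We write $x\leq_K y$ if $y-x\in K$. Fix an
interior point $e$ of $K$. The normalised price vectors form the compact
convex set
\begin{displaymath}
  S=\{v\in\R^d:\; \la v,e\ra=1,\;
  \la v,x\ra\geq0\ \text{for all}\ x\in K\}\,.
\end{displaymath}
Let $E$ be the set of exposed points of $S$. For each $u\in E$ fix a
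vector $x_u$ that exposes it, so that
\begin{equation}
  \label{eq:expose}
  \la u,x_u\ra=0\,,\qquad \la v,x_u\ra>0\quad\text{for all }
  v\in S\setminus\{u\}\,.
\end{equation}
By compactness, the sets $\{v\in S:\;\la v,x_u\ra\leq\delta\}$ shrink to
$u$ as $\delta\to0$. The Straszewicz theorem \cite[Th.~18.6]{rock} implies
that $S$ is the closed convex hull of $E$. Hence $x\in K$ if and only if
$\la u,x\ra\geq0$ for all $u\in E$. The cone is polyhedral exactly when
$E$ is finite, and then $E$ consists of the normals to its facets. We
abbreviate $X_u=\la u,X\ra$.

\begin{example}[Solvency cones]
  \label{ex:cones}
  If $K=\R_+^d$ and $e=(1,\dots,1)$, then the $X_u$ are the coordinates of
  $X$, and (\ref{eq:chance}) is a joint chance constraint. If $d\geq2$
  currencies are exchanged at par with a proportional cost $\lambda>0$,
  then the dual cone of $K$ is
  $\{z:\; z_i\leq(1+\lambda)z_j\ \text{for all}\ i,j\}$. Its extreme rays
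  are spanned by the $2^d-2$ vectors $z_I=(1,\dots,1)+\lambda\Ind_I$,
  where $I$ is a non-empty proper subset of $\{1,\dots,d\}$. For the
  circular cone in dimension $d\geq3$, the set $E$ is a sphere.
\end{example}

We use the set-valued framework of \cite{cm,jmt}. A \emph{risk measure}
$R$ maps $\Ldi$ to closed convex subsets of $\R^d$, so that $R(0)=K$ and
\begin{description}
\item[\bf R1] $R(X+y)=R(X)-y$ for all $y\in\R^d$;
\item[\bf R2] $R(Y)\subseteq R(X)$ if $Y\leq_K X$ a.s.
\end{description}
It is determined by its \emph{acceptance set} $\sA=\{X:\;0\in R(X)\}$,
since $R(X)=\{x:\;X+x\in\sA\}$. It is \emph{convex} if $\sA$ is convex,
\emph{coherent} if $\sA$ is a convex cone, and \emph{law invariant} if
membership in $\sA$ depends only on the distribution. Smaller sets $R(X)$
are more conservative. The Value-at-Risk, whose values need not be convex,
is
\begin{displaymath}
  \VaR_\alpha(X)=\big\{x\in\R^d:\;\P\{X+x\notin K\}\leq\alpha\big\}\,.
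\end{displaymath}

\begin{definition}[Majorants and envelopes]
  A \emph{majorant} of $\VaR_\alpha$ is a law invariant convex risk
  measure $R$ such that $R(X)\subseteq\VaR_\alpha(X)$ for all $X$. An
  \emph{envelope} is a majorant that is maximal with respect to pointwise
  inclusion. A set $\sA\subset\Ldi$ is \emph{safe} if it is convex, law
  invariant, and all its members satisfy (\ref{eq:chance}).
\end{definition}

The acceptance set of a majorant is safe. General safe sets are not
assumed to be closed or monotone. For a bounded random variable $\xi$ and
$\beta\in(0,1)$, the expected shortfall is
\begin{displaymath}
  \ES_\beta(\xi)=\sup\{-\E[\xi\,|\,B]:\;\P(B)=\beta\}\,.
\end{displaymath}
It is non-increasing in $\beta$ and tends to $\ES_0(\xi)=-\essinf\xi$ as
$\beta\to0$.

We need the Dvoretzky--Wald--Wolfowitz theorem \cite{dww} in the following
form. If $X\in\Ldi$ and $\phi_1,\dots,\phi_k$ are non-negative random
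variables with $\sum\phi_j\leq1$, then there are disjoint events $B_j$
such that
\begin{equation}
  \label{eq:dww}
  \P(B_j)=\E\phi_j\,,\qquad \E[X\Ind_{B_j}]=\E[X\phi_j]\,,
  \qquad j=1,\dots,k\,.
\end{equation}
The next lemma is a version of the standard averaging argument for law
invariant sets, cf.~\cite{jst}.

\begin{lemma}
  \label{lem:average}
  Let $\sA$ be safe, $X\in\sA$, and let $B_1,\dots,B_k$ be disjoint events
  of positive probability.
  \begin{itemize}
  \item[(i)] For each $\delta>0$ there is $Y\in\sA$ such that
    $|Y-\E[X|B_j]|\leq\delta$ on $B_j$ for all $j$.
  \item[(ii)] If $\sum\P(B_j)\geq\alpha$, then $\E[X|B_j]\in K$ for some
    $j$.
  \end{itemize}
\end{lemma}
\begin{proof}
  \textsl{(i)} Partition the range of $X$ into $l$ Borel cells of diameter
  at most $\delta/2$. Split each $B_j$ into equiprobable parts
  $B_{j,1},\dots,B_{j,n}$, so that on all but at most $l$ of them $X$
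  stays in a single cell. For $s=1,\dots,n$, let $Y^s$ equal $X$ outside
  $\bigcup B_j$, and let its conditional distribution on $B_{j,t}$ be that
  of $X$ on $B_{j,t+s}$, with the second index taken modulo $n$. Each
  $Y^s$ is distributed as $X$, whence $Y=n^{-1}\sum_s Y^s\in\sA$. On
  $B_{j,t}$, the vector $Y^s$ is within $\delta/2$ of $\E[X|B_{j,t+s}]$
  for all but $l$ values of $s$. Thus
  $|Y-\E[X|B_j]|\leq\delta/2+2l\|X\|/n$ on $B_j$.

  \textsl{(ii)} Suppose that all these conditional expectations lie in the
  open set $\R^d\setminus K$. After slightly enlarging $B_1$, if
  necessary, we have $\sum\P(B_j)>\alpha$. For small $\delta$, the vector
  $Y$ from (i) then violates (\ref{eq:chance}).
\end{proof}

\section{Joint expected shortfalls}
\label{sec:joint}

A \emph{scenario} is a finitely supported probability measure $p$ on $E$.
It stands for a loss in direction $u$ on an event of probability
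$\alpha p(u)$, these events being disjoint. A \emph{pair} $(p,q)$ consists
of a scenario $p$ and a probability measure $q$ with
$\supp q\subseteq\supp p$.

\begin{definition}[Joint expected shortfall]
  For a pair $(p,q)$, let
  \begin{equation}
    \label{eq:jes}
    \ES_{p,q}(X)=\sup\Big\{-\sum_u q(u)\,\E[X_u\,|\,B_u]\Big\}\,,
  \end{equation}
  where the supremum is over all families of disjoint events $B_u$,
  $u\in\supp p$, with $\P(B_u)=\alpha p(u)$.
\end{definition}

This is a maximal correlation functional in the sense of \cite{ruesch}. It
is sublinear, Lipschitz, law invariant and $\leq_K$-decreasing in $X$, and
it is convex in $q$. If $q$ is the unit mass $\delta_u$ at $u$, then
$\ES_{p,q}(X)=\ES_{\alpha p(u)}(X_u)$.

Let $\sZ(p)$ consist of all families $(Z_u)_{u\in\supp p}$ of non-negative
random variables such that $\E Z_u=1$ and $\alpha\sum p(u)Z_u\leq1$. By
(\ref{eq:dww}),
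\begin{equation}
  \label{eq:jes-z}
  \ES_{p,q}(X)=\sup_{Z\in\sZ(p)}\Big(-\sum_u q(u)\,\E[Z_uX_u]\Big)\,.
\end{equation}
A family that satisfies these conditions with $u$ restricted to a subset
$I$ of $\supp p$ can be \emph{completed} to a member of $\sZ(p)$. Indeed,
put $L=1-\alpha\sum_{u\in I}p(u)Z_u$ and $Z_v=L/\E L$ for $v\notin I$, and
note that $\E L=1-\alpha p(I)>\alpha(1-p(I))$.

For a set $G$ of pairs, consider the law invariant convex cone
\begin{displaymath}
  \sA(G)=\{X\in\Ldi:\;\ES_{p,q}(X)\leq0\ \text{for all}\ (p,q)\in G\}\,.
\end{displaymath}
We have to find out which further constraints of the same type hold on
$\sA(G)$. The answer uses a one-sided notion of closeness.

\begin{definition}[Close pairs]
  \label{def:close}
  A pair $(p',q')$ is \emph{$\eps$-close} to $(p,q)$ if for each
  $u\in\supp q$ there is a set $F_u\subseteq E$, all of whose points are
  within $\eps$ of $u$, such that
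  \begin{displaymath}
    q'(F_u)>q(u)-\eps\,,\qquad p'(F_u)<p(u)+\eps\,.
  \end{displaymath}
  For a set $G$ of pairs, $\overline G(p)$ denotes the set of all $q$ such
  that $(p,q)$ is a pair and, for every $\eps>0$, some member of $G$ is
  $\eps$-close to $(p,q)$.
\end{definition}

If $K$ is polyhedral and $\eps$ is small, then $F_u=\{u\}$. Closeness then
means that $q'$ is near $q$, while $p'$ is at most slightly larger than
$p$ on the support of $q$. The set $\overline G(p)$ is always compact.
Indeed, if $q_k\to q$ with $\supp q_k\subseteq\supp p$, then for large $k$
every pair that is $\eps/2$-close to $(p,q_k)$ is $\eps$-close to $(p,q)$.

Several proofs use the following test portfolios. Given a scenario $p$,
events $B_u$ as in (\ref{eq:jes}), a function $a:\supp p\to\R$ and
$n\geq1$, let
\begin{equation}
  \label{eq:test}
  X^n(p,a)=
  \begin{cases}
    a(u)e+nx_u & \text{on } B_u,\quad u\in\supp p,\\
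    ne & \text{elsewhere}.
  \end{cases}
\end{equation}
By (\ref{eq:expose}), for every pair $(p,q)$ and all $n$,
\begin{equation}
  \label{eq:test-bound}
  \ES_{p,q}\big(X^n(p,a)\big)\geq-\sum_u q(u)a(u)\,.
\end{equation}

\begin{proposition}
  \label{prop:dual}
  Let $G$ be a set of pairs and let $(p,q)$ be a pair. Then
  $\ES_{p,q}\leq0$ on $\sA(G)$ if and only if $q\in\conv\overline G(p)$.
\end{proposition}
\begin{proof}
  \textsl{Sufficiency.} By convexity in $q$, we may assume that
  $q\in\overline G(p)$. Let $(p_n,q_n)\in G$ be $1/n$-close to $(p,q)$,
  with the corresponding sets $F_u^n\subseteq\supp p_n$. These sets are
  disjoint for large $n$, and so $q_n(F_u^n)\to q(u)$ for all
  $u\in\supp q$.

  Take $Z\in\sZ(p)$ and $t\in(0,1)$, and put $Z'_u=(1-t)Z_u+t$. These
  variables are bounded and satisfy
  $\alpha\sum p(u)Z'_u\leq1-t(1-\alpha)<1$. Therefore
  $\alpha\sum_{u\in\supp q}p_n(F_u^n)Z'_u\leq1$ for large $n$. Assign
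  $Z'_u$ to every $v\in F_u^n$ and complete this family to a member of
  $\sZ(p_n)$. The sets $F_u^n$ shrink to $u$, and the $q_n$-mass outside
  them tends to zero. Hence (\ref{eq:jes-z}) yields, for $X\in\sA(G)$,
  \begin{displaymath}
    0\geq\liminf_{n\to\infty}\ES_{p_n,q_n}(X)
    \geq-\sum_u q(u)\,\E[Z'_uX_u]\,.
  \end{displaymath}
  Let $t\to0$ and take the supremum over $Z$.

  \textsl{Necessity.} Let $q\notin\conv\overline G(p)$. Separating and
  subtracting a constant, we find $a$ such that
  \begin{equation}
    \label{eq:sep}
    \sum_u q(u)a(u)<0<\sum_u q'(u)a(u)
    \quad\text{for all } q'\in\overline G(p)\,.
  \end{equation}
  If $\overline G(p)$ is empty, take $a=-1$. By (\ref{eq:test-bound}), it
  suffices to show that $X^n=X^n(p,a)$ belongs to $\sA(G)$ for some $n$.
  Suppose that it does not. Then there are $(p_n,q_n)\in G$ and
  $Z^n\in\sZ(p_n)$ such that
  \begin{equation}
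    \label{eq:neg}
    \sum_v q_n(v)c_n(v)<0\,,\qquad\text{where}\quad
    c_n(v)=\E\big[Z^n_v\la v,X^n\ra\big]\,.
  \end{equation}
  With $M=\max|a|$, we have $\la v,X^n\ra\geq-M$ everywhere. Put
  $\delta=n^{-1/2}$ and
  \begin{displaymath}
    F_u^n=\big\{v\in\supp p_n:\;\la v,x_u\ra\leq\delta,\;
    \E[Z_v^n\Ind_{B_u}]\geq1-\delta\big\}\,,\qquad u\in\supp p\,.
  \end{displaymath}
  There is $\gamma\in(0,1]$ such that, for large $n$ and distinct
  $u,u'\in\supp p$, the inequality $\la v,x_u\ra\leq\delta$ implies
  $\la v,x_{u'}\ra\geq\gamma$. The sets $F_u^n$ are disjoint for large
  $n$.

  Let $v\in\supp p_n$ belong to none of them. If $\la v,x_u\ra>\delta$ for
  all $u$, then $\la v,X^n\ra\geq n\delta-M$ everywhere. Otherwise
  $\la v,x_u\ra\leq\delta$ for some $u$. Then
  $\la v,X^n\ra\geq\gamma n-M$ outside $B_u$, and
  $\E[Z_v^n(1-\Ind_{B_u})]>\delta$. In both cases
  $c_n(v)\geq\gamma\sqrt n-M$. By (\ref{eq:neg}), the $q_n$-mass of all
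  such $v$ tends to zero. Along a subsequence, $q_n(F_u^n)\to q'(u)$ for a
  probability measure $q'$ on $\supp p$.

  For $v\in F_u^n$ we have $c_n(v)\geq a(u)-2M\delta$. Thus (\ref{eq:neg})
  gives $\sum q'(u)a(u)\leq0$. On the other hand,
  \begin{displaymath}
    (1-\delta)\,\alpha\,p_n(F_u^n)
    \leq\E\Big[\alpha\sum_v p_n(v)Z_v^n\,\Ind_{B_u}\Big]
    \leq\P(B_u)=\alpha\,p(u)\,.
  \end{displaymath}
  Since $F_u^n$ shrinks to $u$, we obtain $q'\in\overline G(p)$. This
  contradicts (\ref{eq:sep}).
\end{proof}

\section{Classification of envelopes}
\label{sec:class}

For a set $\Gamma$ of pairs, write $\Gamma(p)=\{q:\;(p,q)\in\Gamma\}$.

\begin{definition}[Tight rules]
  \label{def:rule}
  A set $\Gamma$ of pairs is a \emph{rule} if, for every scenario $p$, the
  set $\Gamma(p)$ is non-empty, convex and equal to $\overline\Gamma(p)$.
  A rule is \emph{tight} if for every $p$, every extreme point $q$ of
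  $\Gamma(p)$ and every $\eps>0$ there is a scenario $p'$ such that
  $(p',q')$ is $\eps$-close to $(p,q)$ for \emph{all} $q'\in\Gamma(p')$.
\end{definition}

In other words, a tight rule may offer several weights in a scenario, but
each extreme one is almost the only option in some other scenario.
Single-valued rules are tight, as one can take $p'=p$. The definition is
analogous to the descriptions of minimal upper semicontinuous
convex-valued maps in terms of extreme points \cite{holy}. Neither rules
nor tightness depend on $\alpha$, and for a polyhedral cone they depend
only on the number of facets.

\begin{theorem}
  \label{thr:main}
  For every rule $\Gamma$, the formula
  \begin{equation}
    \label{eq:main}
    R_\Gamma(X)=\bigcap_{(p,q)\in\Gamma}
    \Big\{x\in\R^d:\;\sum_u q(u)\la u,x\ra\geq\ES_{p,q}(X)\Big\}
  \end{equation}
  defines a coherent majorant of $\VaR_\alpha$. Furthermore,
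  \begin{itemize}
  \item[(i)] the map $\Gamma\mapsto R_\Gamma$ is a bijection from the
    tight rules onto the envelopes; in particular, every envelope is
    coherent;
  \item[(ii)] the tight rules are exactly the rules that are minimal with
    respect to inclusion, and the acceptance sets of envelopes are exactly
    the maximal safe sets;
  \item[(iii)] every safe set is contained in the acceptance set of an
    envelope.
  \end{itemize}
\end{theorem}
\begin{proof}
  \textsl{Step 1. If $G(p)\neq\emptyset$ for every scenario $p$, then
    $\sA(G)$ is safe.} Let $\P\{X\notin K\}>\alpha$. Since $E$ is
  separable, it has a finite subset $I$ with
  $\P\{\min_{u\in I}X_u<0\}>\alpha$. Hence there are disjoint events
  $B_u\subseteq\{X_u<0\}$, $u\in I$, of total probability $\alpha$. For
  the scenario $p(u)=\P(B_u)/\alpha$ we have $\ES_{p,q}(X)>0$ for all $q$,
  so that $X\notin\sA(G)$.

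  If $\Gamma$ is a rule, then $R_\Gamma(X)=\{x:\;X+x\in\sA(\Gamma)\}$. The
  closed convex cone $\sA(\Gamma)$ contains all $K$-valued vectors and,
  being safe, contains no constants outside $K$. Thus $R_\Gamma$ is a
  coherent majorant.

  \textsl{Step 2. If $\sA$ is safe, then the set $\Gamma_\sA$ of all pairs
    with $\ES_{p,q}\leq0$ on $\sA$ is a rule, and
    $\sA\subseteq\sA(\Gamma_\sA)$.} The inclusion is evident. Together
  with Proposition~\ref{prop:dual}, it shows that $\Gamma_\sA(p)$ is
  convex and equals $\overline{\Gamma_\sA}(p)$. To see that it is
  non-empty, fix events $B_u$ as in (\ref{eq:jes}). The vectors
  $(\E[X_u|B_u])_{u\in\supp p}$, $X\in\sA$, form a convex set. By
  Lemma~\ref{lem:average}(ii), this set misses the open negative orthant.
  So there is a probability measure $q$ on $\supp p$ such that
  \begin{displaymath}
    \sum_u q(u)\,\E[X_u|B_u]\geq0\quad\text{for all } X\in\sA\,.
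  \end{displaymath}
  Let $(B'_u)$ be another family as in (\ref{eq:jes}). Every $X$ has an
  identically distributed copy whose conditional distribution on $B_u$ is
  that of $X$ on $B'_u$, for all $u$. By law invariance, the inequality
  holds for $(B'_u)$ as well. Thus $q\in\Gamma_\sA(p)$.

  \textsl{Step 3. Maximal safe sets correspond to minimal rules.} The maps
  $\Gamma\mapsto\sA(\Gamma)$ and $\sA\mapsto\Gamma_\sA$ reverse
  inclusions, and Proposition~\ref{prop:dual} gives
  $\Gamma_{\sA(\Gamma)}=\Gamma$ for every rule. Let $\sA$ be maximal. Then
  $\sA=\sA(\Gamma_\sA)$ by Steps 1 and 2. A rule
  $\Gamma\subseteq\Gamma_\sA$ satisfies $\sA(\Gamma)=\sA$, and therefore
  $\Gamma=\Gamma_\sA$. Conversely, let $\Gamma$ be minimal and let
  $\sA\supseteq\sA(\Gamma)$ be safe. Then $\Gamma_\sA\subseteq\Gamma$, so
  that $\Gamma_\sA=\Gamma$ and $\sA\subseteq\sA(\Gamma)$.

  Since every safe set lies in the acceptance set of a majorant, the
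  maximal safe sets are the acceptance sets of envelopes. The union of a
  chain of safe sets is safe, so that (iii) follows from Zorn's lemma.

  \textsl{Step 4. A rule is minimal if and only if it is tight.} Let
  $\Gamma$ be tight and let $\Gamma'\subseteq\Gamma$ be a rule. Take an
  extreme point $q$ of $\Gamma(p)$, and for each $\eps$ take $p'$ from
  Definition~\ref{def:rule}. Since $\Gamma'(p')$ is non-empty, $\Gamma'$
  contains a pair that is $\eps$-close to $(p,q)$. Hence
  $q\in\overline{\Gamma'}(p)=\Gamma'(p)$. The compact convex set
  $\Gamma(p)$ is the convex hull of its extreme points, so
  $\Gamma'=\Gamma$.

  Now let $\Gamma$ be minimal, let $q$ be an extreme point of $\Gamma(p)$,
  and let $\eps>0$. Remove from $\Gamma$ all pairs that are $\eps$-close
  to $(p,q)$, and denote the remaining set by $G$. Then
  $\overline G(p)\subseteq\Gamma(p)\setminus\{q\}$. As $q$ is extreme,
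  $q\notin\conv\overline G(p)$. By Proposition~\ref{prop:dual}, $\sA(G)$
  is strictly larger than the maximal safe set $\sA(\Gamma)$, and so is
  not safe. By Step 1, $G(p')=\emptyset$ for some scenario $p'$. This
  means that all pairs $(p',q')\in\Gamma$ have been removed, which is the
  tightness condition.
\end{proof}

If $d=1$, then there is only one pair, and Theorem~\ref{thr:main} reduces
to the theorem of Delbaen and Kusuoka. The following examples show what
happens if $d\geq2$.

\begin{example}[Continuous weights]
  \label{ex:cont}
  Let $\overline E$ be the closure of $E$. Let $w(p,u)>0$ be a continuous
  function of $u\in\overline E$ and a probability measure $p$ on
  $\overline E$, with respect to the weak topology. For a scenario $p$,
  let $q_p(u)$ be proportional to $w(p,u)p(u)$. Then $\Gamma(p)=\{q_p\}$
  is a tight rule.

  Only the equality $\overline\Gamma(p)=\Gamma(p)$ needs a proof. Let
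  $(p_n,q_{p_n})$ be $1/n$-close to $(p,q)$, with sets $F_u^n$. Then
  $q_{p_n}\to q$ weakly and $q_{p_n}(\bigcup_uF_u^n)\to1$. Since $w$ lies
  between two positive constants, also $p_n(\bigcup_uF_u^n)\to1$. Together
  with $\limsup p_n(F_u^n)\leq p(u)$, this implies $p_n\to p$ weakly. By
  continuity, $q=q_p$.

  Different maps $p\mapsto q_p$ yield different envelopes. Thus, for every
  cone in dimension $d\geq2$, the envelopes form an infinite-dimensional
  family, and each of them accepts a portfolio rejected by any other given
  one.
\end{example}

\begin{example}[Liquidation values]
  \label{ex:liq}
  For a bounded function $w:E\to(0,\infty)$, define
  \begin{displaymath}
    \Lambda_w(x)=\inf_{u\in E}w(u)\la u,x\ra\,,\qquad
    \sA_w=\{X:\;\ES_\alpha(\Lambda_w(X))\leq0\}\,.
  \end{displaymath}
  If $w=1$, then $\Lambda_w(x)=\max\{t:\;te\leq_K x\}$ is the liquidation
  value of $x$ in the num\'eraire $e$. The function $\Lambda_w$ is a
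  uniform limit of finite minima on bounded sets. Hence
  $\alpha\,\ES_\alpha(\Lambda_w(X))$ is the supremum of
  $-\sum w(u)\E[X_u\Ind_{B_u}]$ over all scenarios and all families
  $(B_u)$ as in (\ref{eq:jes}). Therefore $\sA_w=\sA(\Gamma_w)$, where
  $\Gamma_w$ consists of the pairs with $q$ proportional to $wp$. So
  $\sA_w$ is always safe. By Example~\ref{ex:cont}, it is the acceptance
  set of an envelope if $w$ is continuous and positive on $\overline E$.
  For $K=\R_+^d$ it is the approximation from \cite{csst}.
\end{example}

\begin{example}[Splitting of the level]
  \label{ex:split}
  For $\beta:E\to[0,\alpha]$, let
  \begin{equation}
    \label{eq:split}
    R^\beta(X)=\{x:\;\la u,x\ra\geq\ES_{\beta(u)}(X_u)
    \ \text{for all}\ u\in E\}\,.
  \end{equation}
  Assume that $K$ is polyhedral and $\sum\beta(u)=\alpha$. Then $R^\beta$
  is an envelope. Indeed, it is given by (\ref{eq:main}) with
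  \begin{displaymath}
    \Gamma^\beta(p)=\conv\{\delta_u:\;u\in\supp p,\;
    \alpha p(u)\geq\beta(u)\}\,.
  \end{displaymath}
  This set is non-empty, since $\sum\beta(u)=\alpha$. It equals
  $\overline{\Gamma^\beta}(p)$, since the inequalities
  $\alpha p(u)\geq\beta(u)$, $u\in\supp q$, pass to the limit in
  Definition~\ref{def:close}. Finally, if $\delta_u\in\Gamma^\beta(p)$,
  take $p'=(1-t)\beta/\alpha+t\delta_u$ with $0<t<\min(\eps,1)$. Then
  $\Gamma^\beta(p')=\{\delta_u\}$ and $p'(u)<p(u)+\eps$, so that the rule
  is tight.
\end{example}

\begin{example}[Two assets]
  If $d=2$, then $E=\{u_1,u_2\}$. Identify $p$ and $q$ with their masses
  at $u_1$. For a tight rule, let $a=\sup\{p:\;0\in\Gamma(p)\}$ and
  $b=\inf\{p:\;1\in\Gamma(p)\}$. If $p<a$, then
  $0\in\overline\Gamma(p)=\Gamma(p)$. An extreme point $q>0$ of
  $\Gamma(p)$ would, by tightness, produce $p'<a$ with
  $0\notin\Gamma(p')$. Hence $\Gamma=\{0\}$ on $[0,a)$. Similarly
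  $\Gamma=\{1\}$ on $(b,1]$, so that $a\leq b$. Between $a$ and $b$, both
  assets receive positive weights.

  Conversely, let $0<a<b<1$ and let $g:[a,b]\to(0,1)$ be continuous. Put
  $\Gamma(p)=\{g(p)\}$ on $(a,b)$, $\Gamma(a)=[0,g(a)]$ and
  $\Gamma(b)=[g(b),1]$, with the values $\{0\}$ and $\{1\}$ on the two
  sides. This rule is closed, and its extreme points at $a$ and $b$ are
  one-sided limits of single values. It is therefore tight. The envelope
  accepts $X$ if and only if
  \begin{displaymath}
    \ES_{\alpha b}(X_{u_1})\leq0\,,\qquad
    \ES_{\alpha(1-a)}(X_{u_2})\leq0\,,\qquad
    \max_{a\leq p\leq b}\ES_{p,g(p)}(X)\leq0\,.
  \end{displaymath}
  These envelopes interpolate between Examples~\ref{ex:liq}
  and~\ref{ex:split}.
\end{example}

\section{Envelopes generated by depth-trimmed regions}
\label{sec:depth}

The construction from \cite{cm} turns a depth-trimmed region $D(X)$ into
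the risk measure
\begin{displaymath}
  R(X)=\{x:\;x+D(X)\subseteq K\}=\bigcap_{y\in D(X)}(K-y)\,.
\end{displaymath}
For the zonoid region \cite{km}
\begin{displaymath}
  \ZD^\beta(X)=\{\E[ZX]:\;0\leq Z\leq1/\beta,\;\E Z=1\}\,,
\end{displaymath}
this gives (\ref{eq:split}) with constant $\beta$. The only feature of the
construction used below is that the values of $R$ are intersections of
translates of $K$.

\begin{lemma}
  \label{lem:marg}
  Let $u\in E$, and let $\rho:\Ldi\to\R$ be $\leq_K$-decreasing and satisfy
  $\rho(X+y)=\rho(X)-\la u,y\ra$ for all $y\in\R^d$. Then $X_u\geq Y_u$
  a.s.\ implies $\rho(X)\leq\rho(Y)$.
\end{lemma}
\begin{proof}
  Let $\eps>0$. For $v$ in a neighbourhood of $u$ we have
  $\la v,X-Y\ra\geq-\eps$ a.s. On the rest of $S$, the function
  $\la v,x_u\ra$ is bounded away from zero. Hence
  $Y\leq_K X+\eps e+nx_u$ a.s.\ for large $n$, and so
  $\rho(X)-\eps\leq\rho(Y)$.
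\end{proof}

\begin{theorem}
  \label{thr:depth}
  Let $R$ be a majorant of $\VaR_\alpha$ whose values are intersections of
  translates of $K$. Then $R(X)\subseteq R^\beta(X)$ for all $X$ and some
  $\beta\geq0$ with $\sum_{u\in E}\beta(u)\leq\alpha$. Moreover,
  \begin{itemize}
  \item[(i)] if $K$ is polyhedral, the envelopes with such values are
    exactly the $R^\beta$ with $\sum\beta(u)=\alpha$;
  \item[(ii)] if $E$ has no isolated points, then
    $R(X)=\{x:\;X+x\in K\ \text{a.s.}\}$.
  \end{itemize}
\end{theorem}
\begin{proof}
  Put $\rho_u(X)=\inf\{\la u,x\ra:\;x\in R(X)\}$. The assumption on the
  values of $R$ implies that its acceptance set is
  $\sA=\{X:\;\rho_u(X)\leq0\ \text{for all}\ u\in E\}$. By \textbf{R1} and
  \textbf{R2}, Lemma~\ref{lem:marg} applies to each $\rho_u$. Define
  \begin{displaymath}
    \beta(u)=\sup_{X\in\sA}\P\{X_u<0\}\,.
  \end{displaymath}
  Then $\ES_{\beta(u)}(X_u)\leq0$ for $X\in\sA$. This is clear if
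  $\beta(u)=0$. Otherwise, if $\ES_{\beta(u)}(X_u)>0$, then
  $\E[X_u|B]<0$ for an event with $\P(B)>\beta(u)$, and
  Lemma~\ref{lem:average}(i) contradicts the definition of $\beta(u)$.
  Thus $R(X)\subseteq R^\beta(X)$.

  Suppose that $\sum_{j=1}^k\beta(u_j)>\alpha$ for distinct $u_j\in E$. By
  law invariance, there are $X^j\in\sA$ and disjoint events $B_j$ of total
  probability greater than $\alpha$ such that $X^j_{u_j}<0$ on $B_j$. Let
  $X=X^j+nx_{u_j}$ on $B_j$ and $X=ne$ elsewhere. Then $X\notin K$ on
  $\bigcup B_j$. By compactness, there is $\gamma>0$ such that each
  $v\in S$ satisfies $\la v,x_{u_l}\ra\geq\gamma$ for all $l$ except
  possibly one. Let $j$ be this index, or any index if there is no
  exception. For large $n$, not depending on $v$, we have $X_v\geq X_v^j$
  a.s. Hence $\rho_v(X)\leq\rho_v(X^j)\leq0$ for all $v\in E$. So
  $X\in\sA$, contrary to (\ref{eq:chance}).

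  \textsl{(i)} Increase $\beta$ until its sum is $\alpha$. If $R$ is an
  envelope, then $R=R^\beta$ by Example~\ref{ex:split}. Conversely, for
  large $n$ the set $R^\beta(X)$ is the intersection of the translates
  $K+\ES_{\beta(u)}(X_u)e-nx_u$, $u\in E$.

  \textsl{(ii)} Let $X\in\sA$ and $u\in E$, and take distinct points
  $v_n\in E$ converging to $u$. Since $\beta(v_n)\to0$, the inequalities
  $\ES_{\beta(v_n)}(X_{v_n})\leq0$ give $\ES_0(X_u)\leq0$ in the limit.
  Thus $X\in K$ a.s. Conversely, all $K$-valued vectors are acceptable.
\end{proof}

For a circular cone, therefore, depth-trimmed regions yield no majorant
other than the worst-case risk measure, although there are many envelopes.
For polyhedral cones the zonoid trimming is optimal in the following
sense. An envelope cannot accept everything that other majorants of the
same level accept, so we ask how much of the level has to be given up.

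\begin{theorem}
  \label{thr:minimax}
  Let $\beta\in(0,1)$. An envelope $R$ of $\VaR_\alpha$ such that
  \begin{equation}
    \label{eq:minimax}
    R'(X)\subseteq R(X)\quad\text{for all $X$ and all majorants $R'$ of }
    \VaR_\beta
  \end{equation}
  exists if and only if $K$ is polyhedral and its number $m$ of facets
  satisfies $\beta\leq\alpha/m$. For $\beta=\alpha/m$ this envelope is
  unique and is given by
  \begin{displaymath}
    R(X)=\{x:\;x+\ZD^{\alpha/m}(X)\subseteq K\}\,.
  \end{displaymath}
\end{theorem}
\begin{proof}
  Apply Step 2 of the proof of Theorem~\ref{thr:main} at level $\beta$ to
  the scenario $\delta_u$. It shows that every $X$ accepted by a majorant
  of $\VaR_\beta$ satisfies $\ES_\beta(X_u)\leq0$. Hence the zonoid
  envelope satisfies (\ref{eq:minimax}) if $\beta\leq\alpha/m$.

  Now let $R=R_\Gamma$ satisfy (\ref{eq:minimax}). We claim that
  \begin{equation}
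    \label{eq:claim}
    \alpha p(u)\geq\beta\quad\text{whenever } (p,q)\in\Gamma
    \text{ and } q(u)>0\,.
  \end{equation}
  Suppose that $\alpha p(u)<\beta$. Put $t=q(u)/2$, and let $a(u)=-1$ and
  $a(u')=t$ for the other points $u'\in\supp p$. By (\ref{eq:test-bound}),
  $X^n=X^n(p,a)$ is rejected by $R$ for all $n$.

  Choose $\delta,\gamma\in(0,1)$ so that $\la v,x_{u'}\ra\geq\gamma$ for
  all these $u'$ and all $v$ in $O=\{v\in S:\;\la v,x_u\ra\leq\delta\}$.
  Let $w=1$ on $O$ and $w=n$ outside $O$. If $n\delta\geq1$, then
  $\Lambda_w(X^n)\geq-1$ on $B_u$, and
  $\Lambda_w(X^n)\geq n\min(\gamma,t)$ outside $B_u$. Since
  $\P(B_u)<\beta$, we have $\ES_\beta(\Lambda_w(X^n))\leq0$ for large $n$.
  By Example~\ref{ex:liq} and Theorem~\ref{thr:main}(iii), some majorant
  of $\VaR_\beta$ accepts $X^n$. This contradicts (\ref{eq:minimax}) and
  proves (\ref{eq:claim}).

  For the uniform distribution on $k$ points of $E$, (\ref{eq:claim})
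  gives $k\leq\alpha/\beta$. So $E$ is finite and $\beta\leq\alpha/m$. If
  $\beta=\alpha/m$, then (\ref{eq:claim}) says that
  $\Gamma\subseteq\Gamma^\beta$. As $\Gamma^\beta$ is a minimal rule,
  $\Gamma=\Gamma^\beta$.
\end{proof}

\section{Envelopes generated by liquidation}
\label{sec:liq}

The envelopes $R^\beta$ ignore the dependence between the variables $X_u$.
Among the others, those from Example~\ref{ex:liq} are distinguished by two
properties of the univariate expected shortfall.
\begin{description}
\item[\bf L1] If $\P(B)<\alpha$, then $-e\Ind_B+Ne(1-\Ind_B)$ is
  acceptable for some $N>0$.
\item[\bf L2] If $X$ and $X'$ are not acceptable, then neither is a vector
  whose distribution is the average of their distributions.
\end{description}
The first property says that a loss of probability less than $\alpha$ can
be compensated by gains elsewhere. The second says that tossing a coin
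between two rejected portfolios does not make them acceptable.

\begin{theorem}
  \label{thr:axioms}
  Let $K$ be polyhedral. An envelope satisfies {\rm\textbf{L1}} and
  {\rm\textbf{L2}} if and only if its acceptance set is $\sA_w$ for some
  $w:E\to(0,\infty)$.
\end{theorem}
\begin{proof}
  Clearly, $\sA_w$ satisfies \textbf{L1}. It satisfies \textbf{L2} because
  $\ES_\alpha(\xi)=\min_t(\alpha^{-1}\E(t-\xi)_+-t)$ is concave in the
  distribution of $\xi$, see \cite{ru}.

  Let $R_\Gamma$ be an envelope with both properties. We first show that
  \begin{equation}
    \label{eq:full}
    \tilde p(\supp\tilde q)=1\quad\text{whenever } (p_n,q_n)\in\Gamma,\;
    p_n\to\tilde p,\; q_n\to\tilde q\,.
  \end{equation}
  Put $I=\supp\tilde q$ and suppose that $\tilde p(I)<1$. Take an event
  with $\alpha\tilde p(I)<\P(B)<\alpha$, and let $V$ be the acceptable
  portfolio from \textbf{L1}. For large $n$, the variables
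  $Z_u=\Ind_B/\P(B)$, $u\in I$, can be completed to a member of
  $\sZ(p_n)$. Thus $\ES_{p_n,q_n}(V)\geq q_n(I)-N(1-q_n(I))\to1$, a
  contradiction.

  Take $(p,q),(p',q')\in\Gamma$ with $\supp p=\supp p'=E$. The vectors
  $w=q/p$ and $w'=q'/p'$ in $\R^E$ are strictly positive by
  (\ref{eq:full}). Suppose that they are not proportional. Then there is
  $c\in\R^E$ such that
  \begin{displaymath}
    \sum_u w(u)(1+c(u))<0\,,\qquad\sum_u w'(u)(1-c(u))<0\,.
  \end{displaymath}
  By (\ref{eq:test-bound}), both $X^n(p,(1+c)/p)$ and $X^n(p',(1-c)/p')$
  are rejected. By \textbf{L2}, so is their mixture $Y^n$. With
  $\bar p=(p+p')/2$, it can be realised as $Y^n=\eta e+nx_u$ on disjoint
  events $B_u$ of probability $\alpha\bar p(u)$, and $Y^n=ne$ elsewhere.
  Here $\eta$ is a bounded random variable that does not depend on $n$,
  vanishes outside $\bigcup B_u$, and satisfies
  $\E[\eta\Ind_{B_u}]=\alpha$ for all $u$.

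  Choose $(p_n,q_n)\in\Gamma$ and $Z^n\in\sZ(p_n)$ with
  \begin{equation}
    \label{eq:mix}
    \sum_u q_n(u)\,\E[Z_u^nY_u^n]<0\,,
  \end{equation}
  and pass to a subsequence along which
  $(p_n,q_n)\to(\tilde p,\tilde q)$. We have $Y_u^n\geq\eta$ everywhere,
  and $Y_u^n\to\infty$ uniformly outside $B_u$. Hence (\ref{eq:mix})
  implies $\E[Z_u^n\Ind_{B_u}]\to1$ for $u\in\supp\tilde q$. Since
  $\alpha p_n(u)Z_u^n\leq1$, it follows that $\tilde p(u)\leq\bar p(u)$
  for these $u$. Now (\ref{eq:full}) yields $\supp\tilde q=E$ and
  $\tilde p=\bar p$. Thus $Z_u^n\leq(1+o(1))/\P(B_u)$, and so
  $Z_u^n\to\Ind_{B_u}/\P(B_u)$ in $L^1$. The lower limit of the sum in
  (\ref{eq:mix}) is then at least $\sum\tilde q(u)\E[\eta|B_u]>0$, a
  contradiction.

  Consequently, there is a positive $w$ with $\Gamma(p)=\Gamma_w(p)$ for
  all scenarios of full support. Every pair in $\Gamma_w$ is a limit of
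  such pairs, so $\Gamma_w\subseteq\Gamma$. By minimality,
  $\Gamma=\Gamma_w$.
\end{proof}

Although these envelopes form a small subfamily, one of them is
essentially the best for each individual portfolio. This holds for every
cone.

\begin{theorem}
  \label{thr:pointwise}
  Let $X$ belong to a safe set and let $\eps>0$. Then
  $X+\eps e\in\sA_w$ for a continuous function $w:S\to(0,\infty)$.
\end{theorem}
\begin{proof}
  Let $\mu$ be the distribution of $Y=X+\eps e$, with compact support $C$.
  Consider the measures $\kappa$ on $S\times C$ of total mass $\alpha$
  whose second marginal is at most $\mu$. They form a weakly compact
  convex set. Hence so do the signed measures
  \begin{displaymath}
    \sigma_\kappa(A)=\int_{A\times C}\la v,y\ra\,\kappa(dv,dy)\,,
    \qquad A\subseteq S\,.
  \end{displaymath}

  Suppose that $\sigma_\kappa\leq0$ for some $\kappa$. Partition $S$ into
  finitely many Borel cells $S_j$ with
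  $\|Y\|\operatorname{diam}S_j\leq\eps/2$, and pick $v_j\in S_j$. Apply
  (\ref{eq:dww}) to $\phi_j=f_j(Y)$, where $f_j$ is the density of
  $\kappa(S_j\times\cdot)$ with respect to $\mu$. We obtain disjoint
  events $B_j$ of total probability $\alpha$ such that
  \begin{displaymath}
    \la v_j,\E[Y\Ind_{B_j}]\ra\leq\sigma_\kappa(S_j)+\eps\P(B_j)/2
    \leq\eps\P(B_j)/2\,.
  \end{displaymath}
  Then $\la v_j,\E[X|B_j]\ra\leq-\eps/2$ whenever $\P(B_j)>0$, contrary to
  Lemma~\ref{lem:average}(ii).

  The set of all $\sigma_\kappa$ can therefore be strictly separated from
  the weakly closed cone of non-positive measures. This yields a
  continuous $w\geq0$ with $\min_\kappa\int w\,d\sigma_\kappa>0$. Adding a
  small constant makes $w$ positive. Each family of disjoint events $B_u$
  as in (\ref{eq:jes}) defines an admissible measure
  $\kappa=\sum_u\delta_u\otimes\P(B_u\cap\{Y\in\cdot\})$. Hence
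  $\sum w(u)\E[Y_u\Ind_{B_u}]>0$, and $Y\in\sA_w$ by Example~\ref{ex:liq}.
\end{proof}

\begin{example}[Joint chance constraints]
  Consider the requirement that the inequalities $g_i(z,\omega)\geq0$,
  $i=1,\dots,d$, hold simultaneously with probability at least $1-\alpha$,
  where $z$ is a decision and the $g_i$ are concave in $z$ and bounded in
  $\omega$. Every monotone safe set $\sA$ for $K=\R_+^d$ yields the convex
  constraint $g(z,\cdot)\in\sA$. Theorem~\ref{thr:main} lists all
  unimprovable approximation schemes of this kind. In particular, neither
  the Bonferroni scheme (\ref{eq:split}) nor the scheme of \cite{csst}
  with fixed weights admits a uniform improvement. By
  Theorem~\ref{thr:pointwise}, a decision that is feasible for any such
  scheme satisfies
  \begin{displaymath}
    \ES_\alpha\Big(\min_i w_i\,(g_i(z,\cdot)+\eps)\Big)\leq0
  \end{displaymath}
  for every $\eps>0$ and suitable weights. Up to this slack, a convex
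  scheme of the above form can beat optimal weighting only by giving up
  law invariance, as the scenario-wise scaling in \cite{jc} does.
\end{example}

\section{Vector-valued risk measures}
\label{sec:vector}

A \emph{vector-valued risk measure} is a map $r:\Ldi\to\R^d$ such that
$r(0)=0$, $r(X+y)=r(X)-y$ for all $y\in\R^d$, and $r(X)\leq_K r(Y)$
whenever $Y\leq_K X$ a.s. Convexity, homogeneity and law invariance are
not assumed in this section.

A \emph{circuit} is a minimal linearly dependent subset of $E$. It has at
least three points, since distinct points of $S$ are not proportional.
Join two points of $E$ if they lie in a common circuit. Let $E_j$ be the
connected components of this graph and $V_j$ their linear spans. Choose a
basis of each $V_j$ within $E_j$. The union of these bases contains no
circuit and spans $\R^d$, so that $\R^d=V_1\oplus\dots\oplus V_s$. Let
$\R^d=W_1\oplus\dots\oplus W_s$ be the dual decomposition, and let
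$x^{(j)}$ be the component of $x$ in $W_j$. Since
$\la u,x\ra=\la u,x^{(j)}\ra$ for $u\in E_j$, the cone $K$ is the direct
sum of the cones $K\cap W_j$. It is a \emph{Riesz cone}, i.e.\ it has
exactly $d$ facets and generates a lattice order, if and only if all $W_j$
are one-dimensional.

\begin{theorem}
  \label{thr:vector}
  The vector-valued risk measures are exactly the maps
  $r(X)=\sum_j r_j(X^{(j)})$, where
  \begin{itemize}
  \item[(i)] if $\dim W_j=1$, then $r_j$ is an arbitrary normalised,
    monotone and translation invariant univariate risk measure on $W_j$;
  \item[(ii)] if $\dim W_j>1$, then $r_j(X^{(j)})=-\int X^{(j)}dQ_j$ for a
    finitely additive probability $Q_j$ that vanishes on $\P$-null events.
  \end{itemize}
\end{theorem}
\begin{proof}
  All such maps are vector-valued risk measures. Conversely, given $r$,
  put $\rho_u(\xi)=\la u,r(\xi e)\ra$ for $u\in E$. This functional is
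  normalised, monotone and translation invariant, and hence Lipschitz.
  Lemma~\ref{lem:marg} shows that
  \begin{displaymath}
    \la u,r(X)\ra=\rho_u(X_u)\,.
  \end{displaymath}
  This settles the case when $E_j$ is a singleton, i.e.\ $\dim W_j=1$.

  Let $\{u,u_1,\dots,u_k\}$ be a circuit. Then $u=\sum c_iu_i$, where
  $k\geq2$, the $u_i$ are linearly independent and all $c_i\neq0$. The
  bounded variables $\xi_i=X_{u_i}$ can be prescribed arbitrarily, so that
  \begin{displaymath}
    \rho_u\Big(\sum_i c_i\xi_i\Big)=\sum_i c_i\,\rho_{u_i}(\xi_i)
  \end{displaymath}
  for all $\xi_1,\dots,\xi_k$. Setting all but one of them to zero gives
  $\rho_u(c_i\xi)=c_i\rho_{u_i}(\xi)$. Substituting this back shows that
  $\rho_u$ is additive, and therefore linear. It follows that
  $\rho_{u_i}=\rho_u$. Thus, if $E_j$ is not a singleton, all $-\rho_u$
  with $u\in E_j$ coincide with one positive normalised linear functional.
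  This functional is the integral with respect to some $Q_j$. Since $E_j$
  spans $V_j$, we obtain (ii).
\end{proof}

\begin{corollary}
  A vector-valued risk measure with $r(X)\in\VaR_\alpha(X)$ for all $X$
  exists if and only if $K$ is a Riesz cone.
\end{corollary}
\begin{proof}
  For a Riesz cone, define $r$ by $\la u,r(X)\ra=\ES_{\alpha/d}(X_u)$,
  $u\in E$. Otherwise $\dim W_j>1$ for some $j$. Split the probability
  space into $n>1/(1-\alpha)$ equiprobable events. One of them has
  positive $Q_j$-measure, and its complement $B$ satisfies $\P(B)>\alpha$
  and $Q_j(B)<1$. Take a non-zero $x\in K\cap W_j$ and put $X=-x\Ind_B$.
  Then $X+r(X)=(Q_j(B)-1)x\notin K$ on $B$.
\end{proof}

\begin{example}[Three or more currencies]
  For the currency cone from Example~\ref{ex:cones}, we have
  $z_I+z_{I^c}=z_J+z_{J^c}$. Any three distinct extreme rays of a convex
  cone are linearly independent. Hence these four vectors, once
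  normalised, form a circuit if $J\notin\{I,I^c\}$. For $d\geq3$ the graph
  on $E$ is therefore connected, and every vector-valued risk measure is
  the negative of an expectation. This holds however small the transaction
  cost is.
\end{example}

\section{Conclusions}
\label{sec:conclusions}

The extremal property that defines the univariate expected shortfall
leaves a choice in the multivariate setting. This choice is exactly a
tight rule for comparing deficits on different faces of the solvency cone.
For polyhedral cones, the minimax principle selects the zonoid trimming,
while axioms \textbf{L1} and \textbf{L2} select the liquidation values.

We have assumed that the cone is deterministic and that portfolios are
bounded. Random solvency cones require a notion of law invariance for the
portfolio and the cone together, and are not covered here. Furthermore,
formula (\ref{eq:main}) involves infinitely many constraints in general.
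It would be interesting to determine which tight rules yield risk measures
that can be evaluated efficiently.

\end{document}
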